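\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\Norm}[1]{\left\| #1 \right\|}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\LIP}{\operatorname{Lip}}
\newcommand{\Vip}{\overline{\varsigma}}
\newcommand{\vip}{\underline{\varsigma}}

\title{Stochastic time-fractional diffusion equations on $\R$:\\
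a short proof of existence, uniqueness and moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
We consider the time-fractional diffusion equation of order
$\beta\in\:]0,2[\:$ on $\R$ with multiplicative space-time white noise and
measure-valued initial data. We give a short proof of L.~Chen's theorem on the
existence, uniqueness, $L^p(\Omega)$-continuity and moments of its random
field solution. One argument covers slow, standard and fast diffusions. It
rests on the fact that the squared Green functions lie in a class of kernels
that is closed under summing convolution powers. No increment or derivative of
a Green function is estimated. The proof applies to every initial measure that
integrates $\exp(-\eta|x|^{2/(2-\beta)})$ for all $\eta>0$, and this class is
optimal.
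\vspace{3ex}
\end{minipage}
\end{center}

\section{Introduction}

Equations with a fractional time derivative describe media with memory. Orders
below one model anomalously slow diffusion, and orders between one and two
model pulses in viscoelastic materials; see \cite{EK,MainardiBook}. Chen
\cite{Chen} subjected these equations to a multiplicative noise:
\begin{equation}\label{E:SPDE}
\left({}_tD_*^\beta-\frac{\partial^2}{\partial x^2}\right)u(t,x)
=I_t^{\Ceil{\beta}-\beta}\left[\rho(u(t,x))\dot W(t,x)\right],
\qquad t>0,\ x\in\R.
\end{equation}
Here ${}_tD_*^\beta$ is the Caputo derivative of order $\beta\in\:]0,2[\:$,
$I_t^\alpha$ is the Riemann--Liouville integral, $\dot W$ is a space-time
white noise and $\rho$ is a Lipschitz function. One speaks of {\it slow
diffusion} if $\beta<1$ and of {\it fast diffusion} if $\beta>1$. At
$\beta=1$ one has the stochastic heat equation. The initial position is a
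measure $\mu$, and for $\beta>1$ the initial velocity is a second measure
$\nu$.

Let $G_\beta$ be the Green function, and let $J_0$ solve the equation without
noise. Equation \eqref{E:SPDE} is shorthand for
\begin{equation}\label{E:Mild}
\begin{aligned}
u(t,x)&=J_0(t,x)+I[\rho(u)](t,x),\quad\text{where}\\
I[X](t,x)&:=\iint_{]0,t]\times\R}G_\beta(t-s,x-y)\,X(s,y)\,W(\ud s,\ud y)
\end{aligned}
\end{equation}
is a Walsh integral \cite{Walsh}. To describe the initial data, put
\[
c:=\frac{2}{2-\beta}>1\qquad\text{and}\qquad
f_\eta(x):=\exp\left(-\frac{\eta}{2}|x|^c\right).
\]
The class $\calM_T^\beta(\R)$ consists of the signed Borel measures $\mu$
whose total variation satisfies $(|\mu|*f_\eta)(x)<\infty$ for all $\eta>0$
and $x\in\R$. Because
\begin{equation}\label{E:Convex}
|x+y|^c\le 2^{c-1}\left(|x|^c+|y|^c\right),
\end{equation}
it is equivalent to require this only at $x=0$.

The main theorem of \cite{Chen} asserts that, for such data, \eqref{E:Mild}
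has a unique random field solution, and it bounds the moments of this solution
by means of a kernel $\calK(t,x)$. For $\beta=1$ the result is due to Chen and
Dalang \cite{CD}. Mijena and Nane \cite{MN} treat slow diffusions started from
functions. Chen, Hu and Nualart \cite{CHN} extend the method of \cite{Chen} to
a larger family of equations, and Chen, Guo and Song \cite{CGS} find sharp
moment asymptotics when $\rho$ is linear and the data are constant.

The proof in \cite{Chen} compares $G_\beta^2$ with a reference kernel, which
is exponential for $\beta<1$ and Gaussian for $\beta\ge1$. It establishes a
sub-semigroup inequality for each reference kernel and sums the resulting
series with Mittag-Leffler functions. Seven further results control the tails
and increments of $G_\beta$, the regularity of $J_0$ and the convolution of
$J_0^2$ with $\calK$. These are then inserted into the six-step scheme of
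\cite{CD}. We give a complete proof that uses none of these results. It
differs in the following respects.
\begin{enumerate}
\item[(1)] We keep the true decay of the Green function, which has the form
$\exp(-a\,t|x/t|^c)$. The function $t|x/t|^c$ is subadditive in $(t,x)$, so
the exponential factors out of all convolution powers at once. This bounds
$\calK$ in a few lines, with no distinction between slow and fast diffusions.
\item[(2)] Minkowski's inequality reduces a general initial measure to a point
mass, which is covered by the same bound.
\item[(3)] The $L^p(\Omega)$-continuity follows from dominated convergence and
the continuity of translations in $L^2(\R^2)$.
\end{enumerate}

Keeping the true decay also matters for the statement. The proof of
\cite[Lemma 6.7]{Chen} needs the initial measure to integrate the reference
kernel. (We refer throughout to the arXiv version of \cite{Chen}.) If
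$\beta\ne1$ and $1+\lfloor\beta\rfloor<r<c$, then the measure
$\exp(|x|^r)\,\ud x$ does not do so, although it belongs to
$\calM_T^\beta(\R)$. The later paper \cite{CHN} works with the smaller class
in which $c$ is replaced by $1+\lfloor\beta\rfloor$. Our argument shows that
the theorem holds as it was first stated.

Several ingredients are borrowed. The subadditivity in (1), and the device of
giving up part of the exponent in a convolution, belong to Levi's parametrix
method; for fractional diffusion equations see Eidelman and Kochubei
\cite[Lemmas 1 and 2]{EK}. Making a kernel small by an exponential weight in
time is standard; see \cite{FK} for its use with SPDEs. From \cite{CD} we take
the idea of carrying $L^p(\Omega)$-continuity through the Picard scheme, and
the iteration that produces $\calK$. Apart from textbook analysis, we quote
only basic properties of the Walsh integral and two classical formulas for the
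Wright function. The H\"older and intermittency theorems of \cite{Chen}, and
the explicit growth rates given there for $\calK$, are not our subject.

\bigskip
Section \ref{S:Note} fixes the notation and Section \ref{S:Main} contains the
statements. The Green functions are estimated in Section \ref{S:Green} and the
kernel $\calK$ in Section \ref{S:K}. Section \ref{S:ExUni} proves the main
theorem.

\section{Preliminaries and notation}\label{S:Note}

Write $D:=\;]0,\infty[\,\times\R$. Functions on $D$ are extended by zero to
$\R^2$, and distances in $\R^2$ are taken in the maximum norm. For Borel
functions $k,g\ge0$ on $D$, let
\[
(k\star g)(t,x):=\int_0^t\ud s\int_\R\ud y\:k(t-s,x-y)\,g(s,y)\in[0,\infty].
\]
By Tonelli's theorem this product is commutative and associative. We write
$k^{\star n}$ for the product of $n$ copies of $k$. The letter $C$ denotes a
finite constant that may change from line to line.

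The Green functions solve $({}_tD_*^\beta-\partial_x^2)u=0$. For $\beta\le1$,
$G_\beta$ has initial position $\delta_0$. For $\beta>1$, the initial position
and velocity are $(0,\delta_0)$ for $G_\beta$ and $(\delta_0,0)$ for
$G_\beta^*$. As in \cite{Chen,MLP}, these problems are understood through the
Fourier transform in $x$ and the Laplace transform in $t$. The Laplace
transform of ${}_tD_*^\beta f$ is
$q^\beta\tilde f(q)-\sum_{0\le i<\Ceil{\beta}}q^{\beta-1-i}f^{(i)}(0)$, so the
Green functions have the transforms
\begin{equation}\label{E:Symbol}
\frac{q^{\beta-j}}{q^\beta+\xi^2},\qquad
\text{with $j=\Ceil{\beta}$ for $G_\beta$ and $j=1$ for $G_\beta^*$.}
\end{equation}
With $(H*\mu)(t,x):=\int_\R\mu(\ud y)\,H(t,x-y)$, we have
\[
J_0:=\begin{cases}
G_\beta*\mu&\text{if $0<\beta\le1$,}\\
G_\beta*\nu+G_\beta^**\mu&\text{if $1<\beta<2$.}
\end{cases}
\]

The noise $W$ lives on a complete probability space, which carries the natural
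filtration of $W$ augmented by the null sets. The norm of $L^p(\Omega)$ is
$\Norm{\cdot}_p$. If $Z$ is predictable and $\iint_D\Norm{Z}_2^2<\infty$, then
its Walsh integral is centered, and
\begin{equation}\label{E:BDG}
\Norm{\iint_D Z\,\ud W}_2^2=\iint_D\Norm{Z}_2^2,\qquad
\Norm{\iint_D Z\,\ud W}_p^2\le4p\iint_D\Norm{Z}_p^2\quad(p\ge2).
\end{equation}
The first relation is It\^o's isometry \cite{Walsh}. The second combines the
Burkholder--Davis--Gundy inequality
$\Norm{M_t}_p^2\le4p\Norm{\langle M\rangle_t}_{p/2}$ for continuous
martingales with $M_0=0$ (see \cite{CarlenKree} and \cite[Theorem 1.4]{CK})
with Minkowski's inequality in $L^{p/2}(\Omega)$.

We shall use the standard fact that an adapted, $L^2(\Omega)$-continuous field
$X$ on $D$ has a predictable version. Indeed, the predictable step fields
$X((\Ceil{nt}-1)/n,\lfloor nx\rfloor/n)1_{\{t>1/n\}}$ converge to $X$ in
$L^2(\Omega)$ locally uniformly, so one subsequence converges almost surely at
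each point. All jointly measurable versions have the same Walsh integrals.

\begin{definition}[{\cite[Definition 2.2]{Chen}}]\label{D:Solution}
A {\it random field solution} of \eqref{E:SPDE} is an adapted and jointly
measurable field $u$ on $D$ such that
\begin{enumerate}
\item[(a)] $G_\beta^2\star\Norm{\rho(u)}_2^2$ is finite at every point of $D$;
\item[(b)] $I[\rho(u)]$ is a continuous map from $D$ to $L^2(\Omega)$;
\item[(c)] at every point of $D$, \eqref{E:Mild} holds almost surely.
\end{enumerate}
\end{definition}

Let $\LIP_\rho$ be a Lipschitz constant for $\rho$. The moment bounds involve
constants $L_\rho,l_\rho>0$ and $\Vip,\vip\ge0$ through the conditions
\begin{align}
\rho(x)^2&\le L_\rho^2\left(\Vip^2+x^2\right)\quad\text{for all $x\in\R$},
\label{E:Upper}\\
\rho(x)^2&\ge l_\rho^2\left(\vip^2+x^2\right)\quad\text{for all $x\in\R$}.
\label{E:Lower}
\end{align}
For $\lambda\in\R$, set
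\[
\calL_n(\cdot\,;\lambda):=\left(\lambda^2G_\beta^2\right)^{\star(n+1)}
\qquad\text{and}\qquad
\calK(\cdot\,;\lambda):=\sum_{n=0}^\infty\calL_n(\cdot\,;\lambda).
\]
The kernels $\overline\calK$, $\underline\calK$ and $\widehat\calK_p$
correspond to $\lambda=L_\rho$, $\lambda=l_\rho$ and
$\lambda=4\sqrt p\,L_\rho$, respectively.

\section{Main results}\label{S:Main}

The following is \cite[Theorem 3.1]{Chen}, except that $p$ need not be an
integer.

\begin{theorem}[Existence, uniqueness and moments]\label{T:ExUni}
Let $0<\beta<2$, and let $\rho$ be a Lipschitz function satisfying
\eqref{E:Upper}. Let $\mu\in\calM_T^\beta(\R)$ and, if $\beta>1$, let
$\nu\in\calM_T^\beta(\R)$. Then \eqref{E:SPDE} has a random field solution
$u$, and any two solutions are versions of each other. Furthermore:\\
(1) $u$ is $L^p(\Omega)$-continuous on $D$ for every $p\ge2$.\\
(2) At every point of $D$,
\begin{equation}\label{E:MomUp}
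\Norm{u}_p^2\le
\begin{cases}
J_0^2+\left[\Vip^2+J_0^2\right]\star\overline\calK&\text{if $p=2$,}\\[0.3em]
2J_0^2+\left[\Vip^2+2J_0^2\right]\star\widehat\calK_p&\text{if $p>2$,}
\end{cases}
\end{equation}
and the right-hand sides are locally bounded on $D$.\\
(3) If \eqref{E:Lower} also holds, then at every point of $D$,
\begin{equation}\label{E:MomLow}
\Norm{u}_2^2\ge J_0^2+\left[\vip^2+J_0^2\right]\star\underline\calK.
\end{equation}
\end{theorem}

The estimate behind this theorem is expressed through the function
\[
\psi(t,x):=\left(\frac{|x|}{t^{\beta/2}}\right)^c=t^{1-c}|x|^c,
\qquad(t,x)\in D.
\]

\begin{definition}
A Borel function $k\ge0$ on $D$ is {\it tame} if there are constants
$C,\gamma,a>0$ such that
\begin{equation}\label{E:Tame}
k(t,x)\le C\,t^{-\beta}e^{\gamma t-a\psi(t,x)}\quad\text{for all $(t,x)\in D$.}
\end{equation}
\end{definition}

Finite sums and nonnegative multiples of tame kernels are tame. By scaling,
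\begin{equation}\label{E:Mass}
\int_\R\ud x\:t^{-\beta}e^{-a\psi(t,x)}=t^{-\beta/2}\int_\R\ud r\:e^{-a|r|^c}.
\end{equation}
Since $\beta<2$, a tame kernel is therefore integrable on every strip
$]0,T]\times\R$.

\begin{theorem}\label{T:K}
(1) If $k$ is tame, then so is $\sum_{n\ge1}k^{\star n}$.\\
(2) If $k_1$ and $k_2$ are tame, then so is $k_1\star k_2$.\\
(3) For every $\lambda\in\R$, the kernel $\calK(\cdot\,;\lambda)$ is tame.
\end{theorem}

\section{Two properties of the Green functions}\label{S:Green}

For $\kappa>0$, consider the Wright function
\[
\Phi_\kappa(r):=\sum_{n=0}^\infty\frac{(-r)^n}{n!\,\Gamma(\kappa-n\beta/2)},
\]
which is entire. We need Stankovi\'c's Laplace transform (\cite{Stankovic};
see \cite[Section 2.3]{GLM}),
\begin{equation}\label{E:Laplace}
\int_0^\infty\ud t\:e^{-qt}\,t^{\kappa-1}\Phi_\kappa\left(r\,t^{-\beta/2}\right)
=q^{-\kappa}\exp\left(-r\,q^{\beta/2}\right),\qquad q,r>0,
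\end{equation}
and the leading term of Wright's expansion (\cite{Wright}; see
\cite[Theorem 2.1.3]{GLM}): there are constants $A=A(\beta,\kappa)>0$ and
$b=b(\beta)>0$ such that
\begin{equation}\label{E:Wright}
\Phi_\kappa(r)\sim A\,r^{c(1/2-\kappa)}e^{-br^c}\quad\text{as $r\to+\infty$.}
\end{equation}

\begin{lemma}\label{L:Green}
Let $H=G_\beta$, or let $\beta>1$ and $H=G_\beta^*$.\\
(i) $H$ is continuous on $D$, and $H^2$ is tame.\\
(ii) For all $T,\eta>0$ there are $S>T$ and $R,C>0$ such that
\[
f_\eta(y)\le C\left[H^2(S-s,R-y)+H^2(S-s,-R-y)\right]
\quad\text{for all $s\in[0,T]$, $y\in\R$.}
\]
\end{lemma}

\begin{proof}
The inverse Fourier transform of \eqref{E:Symbol} is
$\frac12q^{\beta/2-j}\exp(-|x|q^{\beta/2})$. By \eqref{E:Laplace} with
$\kappa=j-\beta/2$, the Green function is thus the continuous function
\[
H(t,x)=\tfrac12\,t^{j-1-\beta/2}\,\Phi_\kappa\left(|x|\,t^{-\beta/2}\right).
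\]
By \eqref{E:Wright}, there are $C,r_0>0$ such that
\[
\Phi_\kappa^2(r)\le Ce^{-br^c}\quad\text{for $r\ge0$},\qquad
\Phi_\kappa^2(r)\ge e^{-3br^c}\quad\text{for $r\ge r_0$}.
\]
The upper bound gives (i), because $t^{2j-2}\le e^{2t}$ for $j\in\{1,2\}$.

For (ii), choose $S>T$ so large that $3b\,2^{c-1}(S-T)^{1-c}\le\eta/2$, and
put $R:=r_0S^{\beta/2}$. The lower bound and \eqref{E:Convex} give, for
$s\in[0,T]$,
\[
H^2(S-s,R+|y|)\ge\tfrac14(S-s)^{2j-2-\beta}f_\eta(R)\,f_\eta(y).
\]
The coefficient of $f_\eta(y)$ is bounded away from zero on $[0,T]$. It
remains to note that $H$ is even in $x$ and that one of $|R-y|$ and
$|-R-y|$ equals $R+|y|$.
\end{proof}

\begin{remark}
Take $s=0$ in (ii) and extract square roots. It follows that a measure $\mu$
for which $|H|*|\mu|$ is finite on $D$ belongs to $\calM_T^\beta(\R)$. So this
is the largest class of measures for which the integrals defining $J_0$
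converge absolutely on $D$.
\end{remark}

\section{Bounds on $\calK(t,x)$ and proof of Theorem \ref{T:K}}\label{S:K}

Suppose that $(t,x)=\sum_{i=1}^n(t_i,x_i)$ with $(t_i,x_i)\in D$. By the
convexity of $|\cdot|^c$,
\begin{equation}\label{E:Subadd}
\psi(t,x)=t\left|\sum_{i=1}^n\frac{t_i}{t}\,\frac{x_i}{t_i}\right|^c
\le\sum_{i=1}^nt_i\left|\frac{x_i}{t_i}\right|^c=\sum_{i=1}^n\psi(t_i,x_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:K}]
(1) Let $k$ satisfy \eqref{E:Tame}. For $\gamma'>\gamma$, put
\[
h(t,x):=k(t,x)\,e^{-\gamma't+a\psi(t,x)/2}
\le C\,t^{-\beta}e^{-(\gamma'-\gamma)t-a\psi(t,x)/2}.
\]
Then $h(t,x)\le Ct^{-\beta}$, and by \eqref{E:Mass} we can fix $\gamma'$ so
large that $\iint_Dh\le1/2$.

The value $h^{\star n}(t,x)$ is the integral of $\prod_ih(t_i,x_i)$ over the
decompositions $(t,x)=\sum_{i=1}^n(t_i,x_i)$, and any $n-1$ of the $n$ points
may serve as the variables of integration. In each decomposition, $t_i\ge t/n$
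for some $i$. On the set where this holds for a given $i$, bound the $i$-th
factor by $C(n/t)^\beta$ and integrate the other factors over all of $D$.
Summing over $i$, we get
\[
h^{\star n}(t,x)\le C\,n^{1+\beta}\,2^{1-n}\,t^{-\beta}.
\]
By \eqref{E:Subadd}, $k^{\star n}\le e^{\gamma't-a\psi/2}\,h^{\star n}$. Hence
\[
\sum_{n\ge1}k^{\star n}(t,x)\le
C\left(\sum_{n\ge1}n^{1+\beta}2^{1-n}\right)t^{-\beta}e^{\gamma't-a\psi(t,x)/2}.
\]

(2) This follows from (1), since $k_1\star k_2\le(k_1+k_2)^{\star2}$.

(3) Apply (1) to $\lambda^2G_\beta^2$, which is tame by Lemma
\ref{L:Green}~(i).
\end{proof}

We close the section with a counterpart to Lemma \ref{L:Green}~(ii).

\begin{lemma}\label{L:Tail}
Let $k$ be tame, $K\subset D$ compact and $\delta>0$. There are $C,\eta>0$
such that
\[
k(t-s,x-y)\le Cf_\eta(y)
\]
whenever $(t,x)\in K$, $s\ge0$, and $(s,y)$ is at distance at least $\delta$
from $(t,x)$.
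\end{lemma}

\begin{proof}
Let $K\subset\;]0,T]\times[-T,T]$. We may assume that $\tau:=t-s>0$. By
\eqref{E:Tame},
\[
k(\tau,x-y)\le Ce^{\gamma T}\left[\tau^{-\beta}e^{-a\psi(\tau,x-y)/2}\right]
e^{-a\psi(\tau,x-y)/2}.
\]
If $\tau\ge\delta$, the bracket is at most $\delta^{-\beta}$. Otherwise
$|x-y|\ge\delta$, and the bracket is at most
$\sup_{r>0}r^{-\beta}\exp(-a\delta^cr^{1-c}/2)<\infty$. For the last factor,
\eqref{E:Convex} gives
\[
\psi(\tau,x-y)\ge T^{1-c}|x-y|^c\ge(2T)^{1-c}|y|^c-T,
\]
so we can take $\eta=a(2T)^{1-c}$.
\end{proof}

\section{Proof of Theorem \ref{T:ExUni}}\label{S:ExUni}

Call a Borel function $g\ge0$ on $D$ {\it admissible} if it is locally bounded
on $D$ and $G_\beta^2\star g$ is finite at every point of $D$. This notion is
modeled on Definition \ref{D:Solution}. Nonnegative constants are admissible,
and so are finite sums, nonnegative multiples and nonnegative Borel minorants
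of admissible functions. We first check that all the operations in the Picard
scheme preserve admissibility, and then prove the theorem.

\begin{proposition}\label{P:Adm}
Let $g$ be admissible.\\
(1) $\int_0^T\ud s\int_\R\ud y\:f_\eta(y)\,g(s,y)<\infty$ for all
$T,\eta>0$.\\
(2) If $k$ is tame, then $k\star g$ is admissible.\\
(3) Let $g_0\ge0$ be a Borel function and $\lambda\in\R$. If
$g\le g_0+\lambda^2G_\beta^2\star g$ on $D$, then
$g\le g_0+\calK(\cdot\,;\lambda)\star g_0$ on $D$. The same holds with both
inequalities reversed.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{L:Green}~(ii), the integral is at most
\[
C\left[(G_\beta^2\star g)(S,R)+(G_\beta^2\star g)(S,-R)\right]<\infty.
\]

(2) Let $K\subset\;]0,T]\times\R$ be compact. Choose $\delta>0$ so that the
closed $\delta$-neighborhood $K'$ of $K$ lies in $D$. For $(t,x)\in K$, split
the convolution according to whether $(s,y)\in K'$. By Lemma \ref{L:Tail},
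\[
(k\star g)(t,x)\le\Big(\sup_{K'}g\Big)\iint_{]0,T]\times\R}k
\;+\;C\int_0^T\ud s\int_\R\ud y\:f_\eta(y)\,g(s,y).
\]
So $k\star g$ is locally bounded, by (1). The kernel $G_\beta^2\star k$ is
also tame, by Theorem \ref{T:K}~(2). The same bound then shows that
$G_\beta^2\star(k\star g)=(G_\beta^2\star k)\star g$ is finite everywhere.

(3) Iterating the hypothesis gives
\[
g\le g_0+\sum_{i=0}^{n-1}\calL_i\star g_0+\calL_n\star g,
\]
or the reverse inequality in the second case. The series
$\sum_n\calL_n\star g=\calK\star g$ is finite at every point, by (2) and
Theorem \ref{T:K}~(3). Hence $\calL_n\star g\to0$ pointwise, and we let
$n\to\infty$.
\end{proof}

The next lemma is the only place where the hypothesis on the initial data is
used.

\begin{lemma}\label{L:J0}
$J_0$ is continuous on $D$, and $J_0^2$ is admissible.
\end{lemma}

\begin{proof}
It suffices to treat one term $H*\mu$, with $H$ as in Lemma \ref{L:Green} and
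$\mu\in\calM_T^\beta(\R)$. Let $k$ be tame and $K\subset D$ compact. Lemma
\ref{L:Tail}, with $s=0$ and $\delta=\min\{t:(t,x)\in K\}$, gives
\begin{equation}\label{E:Dom}
\sup_{(t,x)\in K}k(t,x-y)^{1/2}\le Cf_{\eta/2}(y),
\end{equation}
and the right-hand side is $|\mu|$-integrable. Taking $k=H^2$, we see by
dominated convergence that $H*\mu$ is finite and continuous.

Next fix $(t,x)\in D$. Minkowski's integral inequality, in the $L^2$ space of
the measure $G_\beta^2(t-s,x-z)\,\ud s\,\ud z$, yields
\[
\left(G_\beta^2\star(H*\mu)^2\right)(t,x)^{1/2}
\le\int_\R|\mu|(\ud y)\,\left(G_\beta^2\star H^2\right)(t,x-y)^{1/2}.
\]
This is finite by \eqref{E:Dom} for the tame kernel $k=G_\beta^2\star H^2$.
\end{proof}

Let $\calX$ be the vector space of predictable fields $X$ on $D$ such that,
for every $p\ge2$, $X$ is $L^p(\Omega)$-continuous and $\Norm{X}_p^2$ is
admissible. Lemma \ref{L:J0} says that $J_0\in\calX$.

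\begin{proposition}\label{P:Conv}
If $X\in\calX$, then $\rho(X)\in\calX$, and $I[X]$ has a version in $\calX$.
\end{proposition}

\begin{proof}
Fix $p\ge2$. The first claim holds because $\rho$ is Lipschitz and because, by
\eqref{E:Upper} and the triangle inequality in $L^{p/2}(\Omega)$,
\begin{equation}\label{E:Rho}
\Norm{\rho(X)}_p^2\le L_\rho^2\left(\Vip^2+\Norm{X}_p^2\right).
\end{equation}
Put $g:=\Norm{X}_p^2$. The field $I[X]$ is well defined and adapted. By
\eqref{E:BDG}, $\Norm{I[X]}_p^2\le4p\,G_\beta^2\star g$, which is admissible
by Proposition \ref{P:Adm}~(2). Only the $L^p(\Omega)$-continuity remains to
be proved, since it also provides a predictable version.

Fix $z=(t,x)\in D$, put $\delta:=t/3$, and let $z'\to z$ with
$|z'-z|\le\delta$. Writing $w=(s,y)$, we have by \eqref{E:BDG}
\[
\Norm{I[X](z')-I[X](z)}_p^2\le
4p\int_D\ud w\:\left(G_\beta(z'-w)-G_\beta(z-w)\right)^2g(w).
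\]
The integrand vanishes for $s>2t$. On the compact set
$B:=\{w:|w-z|\le2\delta\}\subset D$, the function $g$ is bounded. Moreover,
$G_\beta1_{]0,2t]\times\R}\in L^2(\R^2)$, because $G_\beta^2$ is tame. So the
integral over $B$ tends to zero by the continuity of translations in
$L^2(\R^2)$.

For $w\in D\setminus B$, both $z$ and $z'$ are at distance at least $\delta$
from $w$. By Lemma \ref{L:Tail}, the integrand is at most
$Cf_\eta(y)g(s,y)1_{\{s\le2t\}}$, with $C$ and $\eta$ independent of $z'$.
This bound is integrable by Proposition \ref{P:Adm}~(1). The integrand tends
to zero whenever $s\ne t$, so the integral over $D\setminus B$ tends to zero
by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ExUni}]
{\it Existence and continuity.} By Proposition \ref{P:Conv}, the formulas
$u_0:=J_0$ and $u_{n+1}:=J_0+I[\rho(u_n)]$ define a sequence in $\calX$. Fix
$p\ge2$, and put $d_n:=4^n\Norm{u_{n+1}-u_n}_p^2$ and
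$\lambda:=4\sqrt p\,\LIP_\rho$. By \eqref{E:BDG},
$d_{n+1}\le\lambda^2G_\beta^2\star d_n$. Therefore
\[
d_n\le g_p:=d_0+\calK(\cdot\,;\lambda)\star d_0\quad\text{for all $n\ge0$.}
\]
The function $g_p$ is admissible, by Theorem \ref{T:K}~(3) and Proposition
\ref{P:Adm}~(2). In particular it is locally bounded, so $u_n$ converges in
every $L^p(\Omega)$, locally uniformly on $D$. The limit $u$ is adapted and
$L^p(\Omega)$-continuous, and we choose a predictable version. Summing a
geometric series gives
\[
\Norm{u-u_n}_p^2\le4^{1-n}g_p.
\]
The case $n=0$ shows that $u\in\calX$. Conditions (a) and (b) of Definition
\ref{D:Solution} then follow from Proposition \ref{P:Conv}. Finally,
\[
\Norm{I[\rho(u)]-I[\rho(u_n)]}_2^2\le4^{1-n}\LIP_\rho^2\,G_\beta^2\star g_2
\longrightarrow0
\]
at every point of $D$, which gives (c). Thus $u$ is a solution, and (1) holds.

\medskip
{\it Uniqueness.} Let $v$ be any random field solution. By (b), (c) and the
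continuity of $J_0$, the function $\Norm{\rho(v)}_2^2$ is continuous on $D$.
By (a), it is admissible. Hence $g:=\Norm{\rho(u)-\rho(v)}_2^2$ is admissible
too, and It\^o's isometry gives
\[
g\le\LIP_\rho^2\Norm{u-v}_2^2=\LIP_\rho^2\,G_\beta^2\star g.
\]
Proposition \ref{P:Adm}~(3) with $g_0=0$ yields $g=0$. Hence
$\Norm{u-v}_2^2=G_\beta^2\star g=0$ on $D$.

\medskip
{\it Moments.} By \eqref{E:Mild} and \eqref{E:BDG},
\begin{equation}\label{E:Mom}
\Norm{u}_2^2=J_0^2+G_\beta^2\star\Norm{\rho(u)}_2^2,\qquad
\Norm{u}_p^2\le2J_0^2+8p\,G_\beta^2\star\Norm{\rho(u)}_p^2.
\end{equation}
By \eqref{E:Rho}, the admissible function $g:=\Vip^2+\Norm{u}_p^2$ therefore
satisfies
\[
g\le\begin{cases}
\left[\Vip^2+J_0^2\right]+L_\rho^2\,G_\beta^2\star g&\text{if $p=2$,}\\[0.3em]
\left[\Vip^2+2J_0^2\right]+16p\,L_\rho^2\,G_\beta^2\star g&\text{if $p>2$.}
\end{cases}
\]
Apply Proposition \ref{P:Adm}~(3) and subtract $\Vip^2$ to obtain
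\eqref{E:MomUp}. Its right-hand sides are locally bounded by Lemma \ref{L:J0}
and Proposition \ref{P:Adm}~(2).

Under \eqref{E:Lower}, the identity in \eqref{E:Mom} shows that
$g:=\vip^2+\Norm{u}_2^2$ satisfies
\[
g\ge\left[\vip^2+J_0^2\right]+l_\rho^2\,G_\beta^2\star g.
\]
The reversed form of Proposition \ref{P:Adm}~(3) now gives \eqref{E:MomLow}.
\end{proof}

\end{document}
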